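\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rm}{Remark}[section]
\renewcommand{\theTh}{\Roman{section}.\arabic{Th}}
\renewcommand{\theLm}{\Roman{section}.\arabic{Lm}}
\renewcommand{\theCo}{\Roman{section}.\arabic{Co}}
\renewcommand{\theRm}{\Roman{section}.\arabic{Rm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt\vrule height .5pt width 6pt depth 0pt}}}
\newcommand{\pro}{\pi_{\vec n}}
\newcommand{\bp}{\vec\Phi}
\newcommand{\ve}{\vec e}
\newcommand{\bh}{\vec h}
\newcommand{\bH}{\vec H}
\newcommand{\bA}{\vec A}
\newcommand{\bB}{\vec B}
\newcommand{\bC}{\vec C}
\newcommand{\bF}{\vec F}
\newcommand{\bL}{\vec L}
\newcommand{\bQ}{\vec Q}
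\newcommand{\bR}{\vec R}
\newcommand{\bV}{\vec V}
\newcommand{\bX}{\vec X}
\newcommand{\bW}{\vec{\mathcal W}}
\newcommand{\bq}{\vec q}
\newcommand{\br}{\vec r}
\newcommand{\bu}{\vec u}
\newcommand{\bv}{\vec v}
\newcommand{\bw}{\vec w}
\newcommand{\bet}{\vec\eta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\dvol}{\,d\mathrm{vol}_g}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Short Proof of Bernard's Structural Equations\\ for Curvature Energies in 4d}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We give a short proof of Bernard's $(S,\bR)$-system for conformally invariant curvature energies of 4-manifolds in $\R^m$, together with the conservation laws that lead to it and the equation that recovers the mean curvature from it. We regard the two potentials as a single form with values in the Clifford algebra of $\R^m$. The system then comes from one identity, which is checked by multiplying three unit vectors. The proof holds in every codimension and treats all the quartic terms of the energy at once.}

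\section{Introduction and Main Results}

\subsection{The two-dimensional model}

Rivi\`ere \cite{Riv} put the Willmore equation in divergence form and integrated it twice. The first integration gives a vector-valued potential $\bL$. The second, applied to the scalar and exterior products of $\bL$ with the differential of the immersion, gives a scalar-valued potential $S$ and a 2-vector-valued potential $\bR$. These two satisfy a first-order system from which $\bL$ has disappeared, and Rivi\`ere's regularity theory rests on that system. Bernard \cite{Ber1} later traced the three potentials to the invariance of the energy under translations, dilations and rotations.

\subsection{Curvature energies in dimension four}

Let $\bp:\Sigma^4\to\R^m$, $m\ge5$, be a smooth immersion with induced metric $g$. We write
$$
\ve_i:=\nabla_i\bp\,,\qquad \bh_{ij}:=\nabla_i\ve_j\,,\qquad \bH:=\tfrac14\,\bh^i_i\,.
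$$
The normal projection is $\pro$, the normal connection is $D:=\pro\nabla$, and $\Delta_\perp:=D^iD_i$. The energy
$$
\cE_A=\int_\Sigma\big(|D\bH|^2-|\bH\cdot\bh|^2+7|\bH|^4\big)\dvol
$$
of Guven \cite{Guv2}, Graham--Reichert \cite{GR} and Zhang \cite{Zha} is a conformally invariant counterpart of the Willmore energy. Following work on hypersurfaces \cite{Ber2,OB}, Bernard \cite{Ber3} found the analogue of Rivi\`ere's system for $\cE_A+\cE_0$, where $\cE_0$ is the integral of any linear combination of complete quartic contractions of $\bh-\bH g$. Equations of this kind underlie the regularity theorems of Bernard--Lan--Martino--Rivi\`ere \cite{BLMR} and, in higher even dimensions, of Lan \cite{Lan}; see also the survey \cite{LMR}.

As in \cite{BLMR}, we do not need conformal invariance. We consider
\begin{equation}\label{energy}
\cE=\int_\Sigma E\dvol\,,\qquad E=|D\bH|^2+Q(\bh)\,,
\end{equation}
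where $Q$ is a homogeneous quartic polynomial in the components of $\bh$ whose value does not depend on the choice of orthonormal tangent and normal frames. Every energy $\cE_A+\cE_0$ has this form. The gradient $\bQ^{ij}:=\partial Q/\partial\bh_{ij}$ is a normal-valued symmetric tensor of size $\cO(|\bh|^3)$. Throughout, $\cO$ denotes a pointwise bound whose constant depends only on $Q$ and $m$.

The potentials of \cite{Ber3} come from the Poincar\'e lemma and are local objects. Accordingly, we take $\Sigma$ compact and oriented, possibly with smooth boundary, and such that $H^3(\Sigma;\R)=0$. A closed coordinate ball in any immersed 4-manifold will do. This assumption is used only to produce potentials.

\subsection{The structural equations}

Define the Euler--Lagrange operator $\bW$ by $\frac{d}{dt}\big|_{t=0}\cE(\bp+t\bw)=-\int\bW\cdot\bw\dvol$, for all $\bw$ supported in the interior of $\Sigma$. It is normal-valued, since tangential fields generate reparametrisations. Our notation for forms is that of \cite{Ber3} and is recalled in the Appendix. In particular $d^\star$ is the divergence.

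The statements below are due to Bernard for $\cE_A+\cE_0$. Together with Remark~\ref{bach}, they cover Theorems I.1--I.6 and Corollary I.1 of \cite{Ber3}.

\begin{Th}\label{cons}
For every immersion, $\bW=d^\star\bV$, where $\bV^j:=G^{ij}\ve_i-D_i\bF^{ij}+\bC^j$ and
\begin{equation}\label{GFC}
\left\{\begin{array}{lcl}
\bF^{ij}&:=&-\frac12\Delta_\perp\bH\,g^{ij}+\bQ^{ij}\\[1ex]
G^{ij}&:=&Eg^{ij}-2D^i\bH\cdot D^j\bH-\bF^{jk}\cdot\bh^i_k\\[1ex]
\bC^j&:=&2(\bH\cdot\bh^{ij})D_i\bH-2(\bh^{ij}\cdot D_i\bH)\bH\,.
\end{array}\right.
\end{equation}
Moreover, for some $\bA^{kj}=\cO(|\bh||D\bH|+|\bh|^3)$,
\begin{equation}\label{Valt}
\bV^j=\tfrac12\nabla^j\Delta_\perp\bH+\nabla_k\bA^{kj}+\cO\big(|\bh|^2|D\bH|+|D\bH|^2+|\bh|^4\big)\,.
\end{equation}
\end{Th}

At a critical point we can thus write $\bV=d^\star\bL$. Only two contractions of this equation are needed afterwards. They form the {\it $\bL$-system}
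\begin{equation}\label{sysL}
(d^\star\bL)^j\cdot\ve_j=\Delta|\bH|^2\,,\qquad
(d^\star\bL)^j\wedge\ve_j=\big(-D_i\bF^{ij}+\bC^j\big)\wedge\ve_j\,.
\end{equation}

\begin{Th}\label{ThL}
Some $\R^m$-valued 2-form $\bL$ solves \eqref{sysL} if and only if $\bW=-T^{ij}\bh_{ij}$ for a symmetric tensor $T$ with zero trace and zero divergence. In particular, \eqref{sysL} is solvable at every critical point of $\cE$.
\end{Th}

The main theorem involves the forms
$$
\bet_{ij}:=\ve_i\wedge\ve_j\qquad\text{and}\qquad
\bX_i:=\nabla_i\bH+2\big(\bH\cdot\bh_{ij}-|\bH|^2g_{ij}\big)\ve^{\,j}\,.
$$

\begin{Th}\label{ThSR}
Suppose that \eqref{sysL} has a solution. Then there are a real-valued 2-form $S$ and a 2-vector-valued 2-form $\bR$, namely the potentials defined in \eqref{defZ} below, such that
\begin{equation}\label{sysSR}
\left\{\begin{aligned}
-3d^\star\big(\bR-\bX\overset{\wedge}{\wedge}d\bp\big)+3d\langle\bX\overset{\wedge}{,}d\bp\rangle
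&=\bet\overset{\bullet}{\res}d^\star\bR+d\bR\overset{\bullet}{\res}\bet+\bet\res d^\star S-dS\res\bet\\
&\qquad+\cO\big(|\bh|^3+|\bh||D\bH|\big)\\[1ex]
3d^\star S&=\bet\overset{\cdot}{\res}d^\star\bR-d\bR\overset{\cdot}{\res}\bet+\cO\big(|\bh|^3+|\bH||D\bH|\big)\,.
\end{aligned}\right.
\end{equation}
\end{Th}

The mean curvature is recovered from the potentials through the 2-vector-valued function
$$
\bq:=\langle\bet\overset{\bullet}{,}\bR\rangle+\langle\bet,S\rangle+3\langle\bX\overset{\wedge}{,}d\bp\rangle\,.
$$

\begin{Th}\label{Thret}
For the same potentials, $\;-\Delta_\perp\bH=\pro d^\star(\bq\res d\bp)+\cO\big(|\bh||\bR|+|\bh|^3\big)$.
\end{Th}

\begin{Co}\label{CoSR}
We have $\Delta\bq=d^\star\bv$ for some $\bv=\cO\big(|\bh|^3+|\bh||D\bH|+|\bh||\bR|+|\bh||S|\big)$.
\end{Co}

Our proof starts from the observation that the scalar and exterior products always occur here in pairs. Each pair is a Clifford product $\bu\,\bv=\bu\cdot\bv+\bu\wedge\bv$, and this product is associative. The laws of dilation and rotation merge into one law, which follows from the Leibniz rule (Lemma~\ref{current}). In the elimination of $\bL$, the value of $\bL$ becomes a common left factor, and only products of three tangent vectors remain (Lemma~\ref{key}).

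In \cite{Ber3}, the field $\bV$ is extracted from the boundary term of the variation, the contributions of the quartic energies are tabulated, and their properties are checked case by case. The form $\bL$ is then corrected by an exact form and eliminated by expanding five contractions separately. Theorem~\ref{ThL} requires there, in addition, the divergence of $G$. We need none of these steps. The later works \cite{BLMR,Lan} obtain one law for dilations and another for rotations from a pointwise variation formula, derived term by term in \cite{BLMR} and by invariant theory in \cite{Lan}, and they keep $S$ and $\bR$ apart. We use only the integrated first variation, and no classification of invariants. Those two papers also treat weak immersions, which we do not consider.

Several ingredients are borrowed. The choice of $dS$ and $d\bR$, with its essential factor $2$, and the fields $\bX$ and $\bq$ are Bernard's. The derivations of \eqref{Valt}, \eqref{Xid} and Corollary~\ref{CoSR} are condensed from his. Expressing the stress $\bV$ through derivatives of the Lagrangian goes back to \cite{ACG,Guv1}, and variation fields that are not split into tangential and normal parts are used in \cite{Lan}. Quaternions have long served a related purpose for Willmore surfaces \cite{BFLPP}.

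\section{Proofs of the Theorems}

We use the Weingarten equation for a normal field $\vec\nu$,
\begin{equation}\label{wein}
\nabla_i\vec\nu=D_i\vec\nu-(\vec\nu\cdot\bh_i^k)\,\ve_k\,,
\end{equation}
and the Codazzi equation: $D_k\bh_{ij}$ is totally symmetric, so that $D^i\bh_{ij}=4D_j\bH$. Juxtaposition of multivectors denotes their Clifford product. Thus $\bu\,\bu=|\bu|^2$, and orthogonal vectors anticommute.

\subsection{The first variation: proof of Theorem~\ref{cons}}

Let $\delta$ be the derivative at $t=0$ along $\bp+t\bw$, and set $\bw_j:=\nabla_j\bw$. Our aim is to write $\delta\cE$ as $\int\bV^j\cdot\bw_j\dvol$. We have
$$
\delta\ve_j=\bw_j\,,\qquad
\delta g_{ij}=\ve_i\cdot\bw_j+\ve_j\cdot\bw_i\,,\qquad
\delta(d\mathrm{vol}_g)=\ve^{\,j}\cdot\bw_j\dvol\,,\qquad
\pro\delta\bh_{ij}=\pro\nabla_i\bw_j\,.
$$
Fix a point, with coordinates orthonormal there at $t=0$. To first order in $t$, the vectors $\ve_i(t)-t(\bw_i\cdot\ve^{\,k})\ve_k(t)$ form an orthonormal tangent frame. Complete it by an orthonormal normal frame whose $t$-derivative is tangential. The derivatives of the components of $\bh$ in these frames are the components of
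$$
\bh'_{ij}:=\pro\nabla_i\bw_j-(\bw_j\cdot\ve^{\,k})\bh_{ik}-(\bw_i\cdot\ve^{\,k})\bh_{kj}
=D_i(\pro\bw_j)-(\bw_i\cdot\ve^{\,k})\bh_{kj}\,.
$$
Hence $\delta Q=\bQ^{ij}\cdot\bh'_{ij}$ and $\pro\delta\bH=\frac14g^{ij}\bh'_{ij}$.

Since $\bH\cdot\ve_k=0$, we have $\delta\bH=\pro\delta\bH-(\bH\cdot\bw_k)\ve^{\,k}$. By this and \eqref{wein}, the normal part of $\delta\nabla_i\bH=\nabla_i\delta\bH$ reads
$$
\pro\delta(D_i\bH)-(\bH\cdot\bh_i^k)\,\pro\bw_k=D_i(\pro\delta\bH)-(\bH\cdot\bw_k)\,\bh_i^k\,.
$$
It follows that
$$
\delta|D\bH|^2=-2(D^i\bH\cdot D^j\bH)\,\ve_i\cdot\bw_j+2D^i\bH\cdot D_i(\pro\delta\bH)+\bC^j\cdot\bw_j\,.
$$
We add the variations of $Q$ and of the volume form, and integrate the middle term by parts:
$$
\delta\cE=\int_\Sigma\Big[\big(Eg^{ij}-2D^i\bH\cdot D^j\bH\big)\ve_i\cdot\bw_j+\bF^{ij}\cdot\bh'_{ij}+\bC^j\cdot\bw_j\Big]\dvol\,.
$$
Inserting $\bh'$ and integrating by parts again gives $\delta\cE=\int\bV^j\cdot\bw_j\dvol$. Thus $\bW=d^\star\bV$.

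It remains to check \eqref{Valt}, which is not used later. By \eqref{wein}, and up to the error allowed in \eqref{Valt}, $\bV^j$ equals $\frac12\nabla^j\Delta_\perp\bH+(\bh^{ij}\cdot\Delta_\perp\bH)\ve_i-\nabla_k\bQ^{kj}$. Set
$$
a^{kij}:=\bh^{ij}\cdot D^k\bH+\bh^{kj}\cdot D^i\bH-g^{ki}\,\bh^{lj}\cdot D_l\bH\,.
$$
The Codazzi equation gives
$$
\nabla_ka^{kij}=\bh^{ij}\cdot\Delta_\perp\bH+4D^i\bH\cdot D^j\bH+\bh^{kj}\cdot[D_k,D^i]\bH\,.
$$
The last term is $\cO(|\bh|^4)$ by the Ricci equation, so we may take $\bA^{kj}:=a^{kij}\ve_i-\bQ^{kj}$.\fin

\subsection{The $\bL$-system: proof of Theorem~\ref{ThL}}

The polynomial $Q$ is quartic and is invariant under rotations of the tangent space and of the normal space. Differentiating these three properties, we find
\begin{equation}\label{inv}
\bQ^{ij}\cdot\bh_{ij}=4Q\,,\qquad
\bQ^{ik}\cdot\bh_k^j=\bQ^{jk}\cdot\bh_k^i\,,\qquad
\bQ^{ij}\wedge\bh_{ij}=0\,.
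\end{equation}
Indeed, the first is Euler's relation. The others say that $\alpha_{ij}\,\bQ^{ik}\cdot\bh^j_k=0$ and $\bQ^{ij}\cdot\beta(\bh_{ij})=0$ for all skew endomorphisms $\alpha$ of the tangent space and $\beta$ of the normal space. By \eqref{GFC} and \eqref{inv}, the tensors $\bF^{jk}\cdot\bh^i_k$ and $G^{ij}$ are symmetric, and
\begin{equation}\label{trace}
G^i_i=2|D\bH|^2+2\bH\cdot\Delta_\perp\bH=\Delta|\bH|^2\,,\qquad
\bF^{ij}\wedge\bh_{ij}=2\bH\wedge\Delta_\perp\bH\,.
\end{equation}
Consequently
\begin{equation}\label{Ve}
\bV^j\ve_j=\Delta|\bH|^2+\big(-D_i\bF^{ij}+\bC^j\big)\ve_j\,,
\end{equation}
and \eqref{sysL} consists of the scalar and 2-vector parts of the single equation
\begin{equation}\label{cliffL}
(d^\star\bL)^j\,\ve_j=\bV^j\ve_j\,.
\end{equation}

Write $(d^\star\bL-\bV)^j=T^{ij}\ve_i+\vec\nu^{\,j}$ with $\vec\nu^{\,j}$ normal. Then \eqref{cliffL} becomes $T^i_i+T^{ij}\bet_{ij}+\vec\nu^{\,j}\wedge\ve_j=0$, which means that $T$ is trace-free and symmetric and that $\vec\nu^{\,j}=0$. By Lemma~\ref{divcurl}, the $\bL$-system is therefore solvable exactly when $\bV^j+T^{ij}\ve_i$ is divergence-free for some such $T$, that is, when
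$$
\bW+T^{ij}\bh_{ij}+(\nabla_jT^{ij})\,\ve_i=0\,.
$$
As $\bW$ is normal, this splits into $\bW=-T^{ij}\bh_{ij}$ and $\nabla_jT^{ij}=0$.\fin

\begin{Rm}\label{bach}\rm
Let $W$ be the Weyl tensor and $B$ the Bach tensor, which is symmetric, trace-free and divergence-free. Classically, $\delta\int|W|^2\dvol=c\int B^{ij}\delta g_{ij}\dvol$ with a universal constant $c\neq0$ \cite[Chapter 4]{Bes}. For our variations, this equals $-2c\int B^{ij}\bh_{ij}\cdot\bw\dvol$. Hence $\bW=-B^{ij}\bh_{ij}$ is the Euler--Lagrange equation of $\cE$ under the constraint that $\int|W|^2$ be fixed, with multiplier $1/(2c)$. This is \cite[Theorem I.4]{Ber3}.
\end{Rm}

\subsection{The $(S,\bR)$-system: proofs of Theorem~\ref{ThSR} and Corollary~\ref{CoSR}}

The first lemma allows us to integrate \eqref{cliffL}.

\begin{Lm}\label{current}
For every immersion, $\bV^j\ve_j=\nabla_jU^j$, where $U^j:=2\bH\,D^j\bH-\bF^{ij}\ve_i$.
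\end{Lm}
{\bf Proof.} Apply the Leibniz rule and \eqref{wein}. Since $\ve_k$ anticommutes with $D^j\bH$,
\begin{align*}
\nabla_j\big(2\bH\,D^j\bH\big)
&=2|D\bH|^2+2\bH\,\Delta_\perp\bH-2(\bH\cdot\bh_j^k)\,\ve_k\,D^j\bH-2(D^j\bH\cdot\bh_j^k)\,\bH\,\ve_k\\
&=\Delta|\bH|^2+2\bH\wedge\Delta_\perp\bH+\bC^k\ve_k\,.
\end{align*}
Since $\bF^{ij}\cdot\bh_j^k$ is symmetric in $i$ and $k$,
\begin{align*}
\nabla_j\big(\bF^{ij}\ve_i\big)
&=(D_j\bF^{ij})\,\ve_i-(\bF^{ij}\cdot\bh_j^k)\,\ve_k\ve_i+\bF^{ij}\bh_{ij}\\
&=(D_j\bF^{ij})\,\ve_i+\bF^{ij}\wedge\bh_{ij}\,.
\end{align*}
When we subtract, the exterior products cancel by \eqref{trace}, and \eqref{Ve} remains.\fin

The second lemma eliminates $\bL$.

\begin{Lm}\label{key}
Given any $\R^m$-valued 2-form $\bL$, define a 1-form $N$ and a 3-form $M$ by
$$
N_j:=\bL_{kj}\,\ve^{\,k}\,,\qquad M_{abc}:=\bL_{ab}\,\ve_c+\bL_{bc}\,\ve_a+\bL_{ca}\,\ve_b\,.
$$
Then $\;3N_j+N^i\bet_{ij}=M_{abj}\,\bet^{\,ab}$.
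\end{Lm}
{\bf Proof.} Work at a point, in orthonormal coordinates, so that $\bet_{ij}=\ve_i\ve_j$ for $i\ne j$. By linearity and relabelling, we may assume that $\bL=\bu\,dx^1\wedge dx^2$ and that $j$ is $1$ or $3$. Up to antisymmetry, the only components that can be non-zero are
$$
N_1=-\bu\,\ve_2\,,\qquad N_2=\bu\,\ve_1\,,\qquad M_{123}=\bu\,\ve_3\,,\qquad M_{124}=\bu\,\ve_4\,.
$$
The claim is obtained by multiplying the following identities on the left by $\bu$:
\begin{align*}
j=1:&\qquad -3\ve_2+\ve_1\ve_2\ve_1=2\big(\ve_3\ve_2\ve_3+\ve_4\ve_2\ve_4\big)\,,\\
j=3:&\qquad -\ve_2\ve_1\ve_3+\ve_1\ve_2\ve_3=2\,\ve_3\ve_1\ve_2\,.
\end{align*}
Both sides equal $-4\ve_2$ in the first line and $2\,\ve_1\ve_2\ve_3$ in the second.\fin

\noindent{\bf Proof of Theorem~\ref{ThSR}.} Let $\bL$ solve \eqref{sysL}. By Lemma~\ref{divcurl}, we may arrange that $d\bL=0$ without changing $d^\star\bL$. Then $M$ is closed, being the product of the closed forms $\bL$ and $d\bp$. Moreover $\bL_{kj}\bh^{jk}=0$, so \eqref{cliffL} and Lemma~\ref{current} give
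$$
d^\star N=-(d^\star\bL)^k\,\ve_k=-d^\star U\,.
$$
By Lemma~\ref{divcurl} again, there is a 2-form $Z=S+\bR$ with values in $\R\oplus\Lambda^2\R^m$ such that
\begin{equation}\label{defZ}
d^\star Z=N+U\,,\qquad dZ=2M\,.
\end{equation}
Lemma~\ref{key} now yields the exact equation
\begin{equation}\label{master}
3(d^\star Z)_j+(d^\star Z)^i\,\bet_{ij}-\tfrac12(dZ)_{abj}\,\bet^{\,ab}\;=\;3U_j+U^i\bet_{ij}\,.
\end{equation}

We read \eqref{sysSR} off this equation. By the product rule \eqref{biv} for 2-vectors, the scalar and 2-vector parts of the left-hand side are, respectively,
$$
3d^\star S-\bet\overset{\cdot}{\res}d^\star\bR+d\bR\overset{\cdot}{\res}\bet
\qquad\text{and}\qquad
3d^\star\bR+\bet\overset{\bullet}{\res}d^\star\bR+d\bR\overset{\bullet}{\res}\bet+\bet\res d^\star S-dS\res\bet\,.
$$
On the right-hand side, $U_j=\frac12\Delta_\perp\bH\,\ve_j+\cO(|\bh|^3+|\bH||D\bH|)$ and $\ve^{\,i}\bet_{ij}=3\ve_j$, so that
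\begin{equation}\label{rhs}
3U_j+U^i\bet_{ij}=3\,\Delta_\perp\bH\wedge\ve_j+\cO\big(|\bh|^3+|\bH||D\bH|\big)\,.
\end{equation}
The scalar part of \eqref{master} is thus the second equation of \eqref{sysSR}.

For the first equation, we express $\Delta_\perp\bH\wedge\ve_j$ through $\bX$. Let $\equiv$ denote equality modulo $\cO(|\bh|^3+|\bh||D\bH|)$. We have $\nabla|\bH|^2\equiv0$ and, by Codazzi,
$$
\nabla_i(\bH\cdot\bh_{jk})\equiv\nabla_j(\bH\cdot\bh_{ik})\,,\qquad \nabla^i(\bH\cdot\bh_{ij})\equiv0\,.
$$
The definition of $\bX$ then gives $d\bX\equiv0$, and its equivalent form
\begin{equation}\label{Xsplit}
\bX_i=D_i\bH+\big(\bH\cdot\bh_{ij}-2|\bH|^2g_{ij}\big)\ve^{\,j}
\end{equation}
gives $d^\star\bX\equiv\Delta_\perp\bH$ and $|\bh||\bX|\equiv0$. Therefore
\begin{equation}\label{Xid}
\begin{aligned}
\nabla^i\big(\bX_i\wedge\ve_j-\bX_j\wedge\ve_i\big)+\nabla_j\big(\bX_i\wedge\ve^{\,i}\big)
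&\equiv d^\star\bX\wedge\ve_j+(d\bX)_{ji}\wedge\ve^{\,i}\\
&\equiv\Delta_\perp\bH\wedge\ve_j\,.
\end{aligned}
\end{equation}
The left-hand side is $d^\star(\bX\overset{\wedge}{\wedge}d\bp)+d\langle\bX\overset{\wedge}{,}d\bp\rangle$. Once it is inserted in \eqref{rhs}, the 2-vector part of \eqref{master} is the first equation of \eqref{sysSR}.\fin

\noindent{\bf Proof of Corollary~\ref{CoSR}.} Since $\nabla\bet=\cO(|\bh|)$, the left-hand side of \eqref{master} equals
$$
\nabla^a\big(3Z_{aj}+Z_{ab}\,\bet^{\,b}{}_j-Z_{jb}\,\bet^{\,b}{}_a\big)-\nabla_j\big(\tfrac12Z_{ab}\,\bet^{\,ab}\big)+\cO(|\bh||Z|)\,.
$$
The first bracket is antisymmetric in $a$ and $j$, hence a 2-form. By \eqref{biv}, the 2-vector part of the second bracket is $\langle\bet\overset{\bullet}{,}\bR\rangle+\langle\bet,S\rangle$. In view of \eqref{rhs} and \eqref{Xid}, the 2-vector part of \eqref{master} takes the form $d\bq=d^\star\vec\omega+\bv$, where $\vec\omega$ is a 2-form and $\bv$ has the stated size. Applying $d^\star$ finishes the proof.\fin

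\subsection{Recovering the mean curvature: proof of Theorem~\ref{Thret}}

Set $\br_b:=\bR_{ba}\res\ve^{\,a}$. The definition of $\bullet$ gives $\langle\bet\overset{\bullet}{,}\bR\rangle=-\frac12\bR_{ab}\bullet\bet^{\,ab}=\br_b\wedge\ve^{\,b}$, and \eqref{Xsplit} gives $\langle\bX\overset{\wedge}{,}d\bp\rangle=D_b\bH\wedge\ve^{\,b}$. Hence
\begin{equation}\label{qe}
\bq\res\ve_j=-\br_j-3D_j\bH+\big(\br_b\cdot\ve_j+S_{jb}\big)\ve^{\,b}\,.
\end{equation}
Because $\bR_{ja}$ is antisymmetric and $\bh^{ja}$ is symmetric, $\nabla^j\br_j=(d^\star\bR)_a\res\ve^{\,a}$. By \eqref{defZ},
$$
(d^\star\bR)_a=(\bL_{ka}-\bF_{ka})\wedge\ve^{\,k}+2\bH\wedge D_a\bH\,.
$$
Contraction with $\ve^{\,a}$ annihilates the last term, and $\pro\big((\bu\wedge\ve^{\,k})\res\ve^{\,a}\big)=-g^{ka}\pro\bu$ for every vector $\bu$. As $g^{ka}\bL_{ka}=0$, we obtain
$$
\pro\nabla^j\br_j=\bF^a_a=\bQ^a_a-2\Delta_\perp\bH\,.
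$$
Finally $S_{jb}\bh^{jb}=0$, so the normal part of the divergence of \eqref{qe} is
$$
\pro d^\star(\bq\res d\bp)=-\Delta_\perp\bH-\bQ^a_a+(\br_b\cdot\ve_j)\,\bh^{jb}\,.
$$
The last two terms are $\cO(|\bh|^3)$ and $\cO(|\bh||\bR|)$.\fin

\begin{Rm}\rm
The conclusions also hold for the potentials as they are normalised in \cite{Ber3}. These solve \eqref{defZ} with $\bL$ and $U$ replaced by
$$
\bL-\tfrac13\,d\big(|\bH|^2d\bp\big)\qquad\text{and}\qquad
2\bH\wedge D^j\bH-\Big(\bF^{ij}+\tfrac13|\bH|^2\big(\bh^{ij}-4\bH g^{ij}\big)\Big)\ve_i\,.
$$
The replacement keeps $\bL$ closed and adds $\frac13d^\star(|\bH|^2\bet)$ to $N+U$, so \eqref{defZ} remains solvable. Its effect on $U$ is to remove the scalar part and to add a cubic normal term to $\bQ^{ij}$. The arguments that follow \eqref{defZ} therefore apply unchanged.
\end{Rm}

\appendix
\renewcommand{\theLm}{A.\arabic{Lm}}
\section{Appendix}

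\subsection{Notational Conventions}

{\it Multivectors.} For vectors $\bu,\bv,\bw$ and a 2-vector $\bA$, set
$$
(\bu\wedge\bv)\res\bw:=(\bu\cdot\bw)\bv-(\bv\cdot\bw)\bu\,,\qquad
\bA\bullet(\bu\wedge\bv):=(\bA\res\bu)\wedge\bv-(\bA\res\bv)\wedge\bu\,,
$$
and extend linearly. The Clifford algebra is the associative algebra generated by $\R^m$ with the relations $\bu\,\bv+\bv\,\bu=2\,\bu\cdot\bv$. As a vector space it is identified with $\Lambda\R^m$, a product of mutually orthogonal vectors corresponding to their exterior product. For 2-vectors $\bA$ and $\bB$,
\begin{equation}\label{biv}
\bA\,\bB=-\bA\cdot\bB-\bA\bullet\bB+\bA\wedge\bB\,,\qquad \bA\bullet\bB=-\bB\bullet\bA\,.
\end{equation}
By bilinearity, it is enough to check this for $\bA=\epsilon_1\epsilon_2$ and $\bB=\epsilon_1\epsilon_2$, $\epsilon_1\epsilon_3$, $\epsilon_3\epsilon_4$, where the $\epsilon_k$ are orthonormal. In these cases $\bA\,\bB$ equals $-1$, $-\epsilon_2\epsilon_3$, $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$, while $\bA\bullet\bB$ and $-\bB\bullet\bA$ both equal $0$, $\epsilon_2\epsilon_3$, $0$.

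\medskip
\noindent{\it Forms.} Indices are raised with $g$, and $\nabla$ is the Levi-Civita connection, acting componentwise on multivectors. The codifferential is $(d^\star A)_{i_2\dots i_p}:=\nabla^jA_{ji_2\dots i_p}$. It satisfies $(d^\star)^2=0$, and $\Delta=d^\star d$ on functions. For 1-forms $\alpha,\beta$, 2-forms $A,B$ and a 3-form $\Gamma$,
\begin{gather*}
(d\alpha)_{ij}=\nabla_i\alpha_j-\nabla_j\alpha_i\,,\qquad
(dA)_{abc}=\nabla_aA_{bc}+\nabla_bA_{ca}+\nabla_cA_{ab}\,,\\
(\alpha\wedge\beta)_{ij}=\alpha_i\beta_j-\alpha_j\beta_i\,,\qquad
\langle\alpha,\beta\rangle=\alpha_i\beta^i\,,\qquad
\langle A,B\rangle=\tfrac12A_{ab}B^{ab}\,,\\
(A\res\beta)_j=A_{ij}\beta^i\,,\qquad
(\Gamma\res A)_j=\tfrac12\Gamma_{abj}A^{ab}\,.
\end{gather*}
When the forms are multivector-valued, a symbol placed above the operation indicates how their values are multiplied. For instance, $(\bet\overset{\bullet}{\res}d^\star\bR)_j=\bet_{ij}\bullet(d^\star\bR)^i$. For the function $\bq$, we write $(\bq\res d\bp)_j=\bq\res\ve_j$.

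\subsection{Potentials}

The following fact is standard. We apply it componentwise.

\begin{Lm}\label{divcurl}
Let $\Gamma$ be a smooth 3-form and $\beta$ a smooth 1-form on $\Sigma$, with $d\Gamma=0$ and $d^\star\beta=0$. Then some smooth 2-form $Z$ satisfies $dZ=\Gamma$ and $d^\star Z=\beta$.
\end{Lm}
{\bf Proof.} Both $\Gamma$ and $\star\beta$ are closed 3-forms, and $H^3(\Sigma;\R)=0$. Hence $\Gamma=dZ_1$ and $\beta=d^\star Z_2$ for some 2-forms $Z_1$, $Z_2$. By the Hodge--Morrey decomposition \cite[Section 2.4]{Sch}, every smooth form on a compact oriented Riemannian manifold with boundary can be written as $d\gamma+\zeta$, with $\gamma$ and $\zeta$ smooth and $d^\star\zeta=0$. Decompose $Z_2-Z_1$ in this way, and take $Z:=Z_1+d\gamma=Z_2-\zeta$.\fin

\end{document}
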